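\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\def\1{{1\mkern-7mu1}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\cont{\mathrm{cont}}
\newcommand\et{\mathrm{et}}
\begin{document}

\title{The $\mathbb{Z}_{p}$-cohomology of an algebraic variety and the Raynaud
ring modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the formula of Milne and Ramachandran,
\[
H^{i}(X,\mathbb{Z}_{p}(r))\cong\Hom_{\mathsf{D}_{c}^{b}(R)}
(\1,R\Gamma(W\Omega_{X}^{\bullet})(r)[i]),
\]
where $X$ is smooth and complete over an arbitrary perfect field of
characteristic $p$ and $R$ is the Raynaud ring. A calculation in $R/pR$ takes
the place of Ekedahl's theory of complete complexes.
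\end{abstract}

\subsection{Introduction}

One expects the absolute cohomology groups of a variety to be groups of
morphisms out of the identity object $\1$ of a triangulated category of
coefficients (cf.\ Deligne 1994, 3.1). Let $X$ be a smooth complete variety
over a perfect field $k$ of characteristic $p>0$, and let $r\geq0$. At the
prime $p$, the groups to be accounted for are
\[
H^{i}(X,\mathbb{Z}_{p}(r))=_{\mathrm{df}}\varprojlim\nolimits_{n}
H^{i-r}(X_{\et},\nu_{n}(r)),
\]
where $\nu_{n}(r)\subset W_{n}\Omega_{X}^{r}$ is the \'{e}tale sheaf of
abelian groups generated by the forms $d\log[f_{1}]\cdots d\log[f_{r}]$ (Milne
1986, \S 1). Milne and Ramachandran (2005) showed that the category
$\mathsf{D}_{c}^{b}(R)$ of coherent complexes over the Raynaud ring $R$ does
account for them:
\begin{equation}
H^{i}(X,\mathbb{Z}_{p}(r))\cong\Hom_{\mathsf{D}_{c}^{b}(R)}
(\1,R\Gamma(W\Omega_{X}^{\bullet})(r)[i]). \label{main}
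\end{equation}
They later used the right hand side to study special values of zeta functions
(Milne and Ramachandran 2015). It can also be compared with syntomic
cohomology, through the much deeper equivalence between coherent complexes and
$F$-gauges (Ekedahl 1986, II 5.3; Zhang 2026, \S 1).

The original proof of (\ref{main}), which is the simplest we know of in the
literature, follows Ekedahl 1985, p90, in resolving $\1$ by the map $1-F$ on
$\hat{R}=\varprojlim R/(V^{n}R+dV^{n}R)$. This is not a free resolution, and
two further theorems are needed in order to compute with it: that
$R\Hom(\hat{R},M)\cong R\Hom(R,M)$ when $M$ is complete in Ekedahl's derived
sense (ibid.\ I 5.9.3), and that $R\Gamma(W\Omega_{X}^{\bullet})$ is complete
in this sense (Illusie 1983, 2.4).

In this note we use neither $\hat{R}$ nor these two theorems. The map $1-F$ on
$R$ itself does not resolve $\1$, but it visibly does so modulo $p$, and this
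is enough for computing morphisms into anything $p$-adically complete. As in
the original proof, the sheaves $\nu_{n}(r)$ then enter through Illusie's
description of the kernel of $1-F$. What remains is the passage to the limit
over $n$. For this, Milne and Ramachandran quote a long exact sequence from
Milne 1986, 1.10; we give a direct argument, valid over every perfect field.
All the facts about the de Rham-Witt complex that enter the proof are in
Illusie 1979.

\subsection{The identity object}

Let $W=W(k)$, with Frobenius automorphism $\sigma$. The graded ring $R$ is
obtained from $W$ by adjoining $F$ and $V$ of degree $0$ and $d$ of degree $1$,
with
\[
FV=VF=p,\quad FdV=d,\quad d^{2}=0,
\]
and $Fa=\sigma(a)F$, $aV=V\sigma(a)$, $da=ad$ for $a\in W$. As a left
$W$-module it is free on the monomials
\[
F^{n},\ F^{n}d\quad(n\geq0),\qquad V^{n},\ dV^{n}\quad(n\geq1)
\]
(Illusie and Raynaud 1983, I 1.1). The object $\1$ is $W$, placed in degree
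$0$, with $F=\sigma$ and $V=p\sigma^{-1}$.

We compute morphisms in the derived category $\mathsf{D}(R)$ of graded left
$R$-modules, of which $\mathsf{D}_{c}^{b}(R)$ is a full subcategory. For a
complex $M$ of graded $R$-modules, $M^{i}$ denotes the part of degree $i$ for
the $R$-grading; it is a complex of abelian groups on which $F$ acts. The Tate
twist is $M(r)=T^{r}(M)[-r]$, where $(TM)^{i}=M^{i+1}$ and $T$ changes the
sign of $d$. For a map of complexes $A\rightarrow B$, we write
$[A\rightarrow B]$ for the total complex with $A$ in column $0$ and $B$ in
column $1$.

\begin{proposition}
Let $M$ be a bounded complex of graded $R$-modules such that all the groups
$H^{j}(M^{i})$ are $p$-adically separated and complete. Then, naturally in $M$,
\[
R\Hom(\1,M)\cong[M^{0}\xrightarrow{1-F}M^{0}].
\]
\end{proposition}

\begin{proof}
Consider the complex of graded $R$-modules
\[
N=(R\xrightarrow{\cdot(1-F)}R\xrightarrow{\ \varepsilon\ }\1),\qquad
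\varepsilon(x)=x\cdot1.
\]
It is the cone of a map $P\rightarrow\1$, where $P$ consists of the first two
terms, placed in degrees $-1$ and $0$. These are free, and so
$R\Hom(P,M)=[M^{0}\xrightarrow{1-F}M^{0}]$. We have to show that
$R\Hom(N,M)=0$.

Write $R/pR=k_{\sigma}[F]\oplus J$, where $k_{\sigma}[F]$ is spanned by the
$F^{n}$ and $J$ by the other monomials. Since $dF=FdVF=pFd$, we have
\begin{equation}
V^{n}\cdot F=pV^{n-1},\quad dV^{n}\cdot F=p\,dV^{n-1},\quad
F^{n}d\cdot F=pF^{n+1}d. \label{rel}
\end{equation}
Thus right multiplication by $F$ kills $J$. So does $\varepsilon$, because
$\varepsilon(V^{n})=p^{n}$ and $\1$ is zero in degree $1$. Hence, as a complex
of $k$-vector spaces, $N/pN$ is the direct sum of the two acyclic complexes
\[
J\xrightarrow{\ 1\ }J\longrightarrow0\qquad\text{and}\qquad
k_{\sigma}[F]\xrightarrow{F^{n}\mapsto F^{n}-F^{n+1}}k_{\sigma}[F]
\xrightarrow{F^{n}\mapsto1}k.
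\]
As $N$ has no $p$-torsion, this says that $p$ is an automorphism of $N$ in
$\mathsf{D}(R)$.

The rest is a standard argument about $p$-completion (cf.\ Bousfield and Kan
1972, Chapter VI). By truncation, we may suppose that $M$ is a single module.
There is then an exact sequence of graded $R$-modules
\[
0\rightarrow M\rightarrow\prod\nolimits_{n}M/p^{n}M
\xrightarrow{(x_{n})\mapsto(x_{n}-x_{n+1})}\prod\nolimits_{n}M/p^{n}M
\rightarrow0,
\]
the products being formed degree by degree. Each $R\Hom(N,M/p^{n}M)$ is zero,
because $p$ acts on it both invertibly and nilpotently. As $R\Hom(N,-)$
commutes with products, $R\Hom(N,M)=0$.
\end{proof}

The formulas (\ref{rel}) also show that $R/R(1-F)$ is $W$ in degree $0$ and
$W[1/p]$ in degree $1$. Passing to $\hat{R}$ removes the unwanted copy of
$W[1/p]$; the proposition says that it can be left where it is.

\subsection{Theorem and corollaries}

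Recall that an inverse system is \emph{essentially zero} if each term receives
the zero map from some later term, and that a complex of inverse systems of
sheaves is \emph{exact as a sequence of prosheaves} if its cohomology systems
are essentially zero. We quote the following from Illusie 1979, for $X$ smooth
and complete over $k$ and for all $j$ and $r$.

\begin{enumerate}
\item[(a)] The $W$-modules $H^{j}(X,W_{m}\Omega_{X}^{r})$ have finite length
and are the same for the Zariski and \'{e}tale topologies; their inverse limit
is $H^{j}(X,W\Omega_{X}^{r})$ (I 1.13, I 1.14, II 2.1).

\item[(b)] The $W$-module $H^{j}(X,W\Omega_{X}^{r})$ is the direct sum of a
free module of finite rank and a module killed by a power of $p$ (II 2.13).

\item[(c)] The following are exact as sequences of prosheaves on $X_{\et}$
(I 5.7.2 for the first; I 3.5 and I 5.7.5 for the second):
\begin{gather}
0\rightarrow\nu_{\bullet}(r)\rightarrow W_{\bullet}\Omega_{X}^{r}
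\xrightarrow{1-F}W_{\bullet-1}\Omega_{X}^{r}\rightarrow0,\label{as}\\
0\rightarrow\nu_{\bullet}(r)\xrightarrow{p^{n}}\nu_{\bullet}(r)\rightarrow
\nu_{n}(r)\rightarrow0. \label{kum}
\end{gather}
In (\ref{as}), $1$ stands for the projection.
\end{enumerate}

\noindent Statement (b) is a weak form of the coherence of
$R\Gamma(W\Omega_{X}^{\bullet})$ (Illusie and Raynaud 1983, II 2.2). Coherence
itself serves only to let us write $\mathsf{D}_{c}^{b}(R)$ in place of
$\mathsf{D}(R)$ in the theorem.

Let $R\Gamma_{\cont}$ be the derived functor of
$\mathcal{F}_{\bullet}\mapsto\varprojlim\Gamma(X,\mathcal{F}_{m})$ on inverse
systems of abelian sheaves on $X_{\et}$. Its cohomology groups lie in exact
sequences
\begin{equation}
0\rightarrow{\varprojlim}^{1}H^{j-1}(X_{\et},\mathcal{F}_{m})\rightarrow
H_{\cont}^{j}(X,\mathcal{F}_{\bullet})\rightarrow
\varprojlim H^{j}(X_{\et},\mathcal{F}_{m})\rightarrow0 \label{mil}
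\end{equation}
(Jannsen 1988, 3.1). In particular, $R\Gamma_{\cont}$ gives ordinary
cohomology on a constant system and zero on an essentially zero system. It
therefore turns (\ref{as}) and (\ref{kum}) into exact triangles.

\begin{theorem}[Milne and Ramachandran]
Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be a smooth
complete variety over $k$. Then, canonically,
\[
H^{i}(X,\mathbb{Z}_{p}(r))\cong\Hom_{\mathsf{D}_{c}^{b}(R)}
(\1,R\Gamma(W\Omega_{X}^{\bullet})(r)[i])
\]
for all $i$ and all $r\geq0$.
\end{theorem}

\begin{proof}
Compute $R\Gamma$ with the Godement resolution. As this is functorial, the
degree $0$ part of $T^{r}R\Gamma(W\Omega_{X}^{\bullet})$ is
$R\Gamma(W\Omega_{X}^{r})$ with its operator $F$. We obtain canonical
isomorphisms in the derived category of abelian groups
\begin{equation}
\begin{split}
R\Hom(\1,T^{r}R\Gamma(W\Omega_{X}^{\bullet}))
&\ \cong\ R\Gamma[W\Omega_{X}^{r}\xrightarrow{1-F}W\Omega_{X}^{r}]\\
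&\xrightarrow{\ \sim\ }R\Gamma_{\cont}[W_{\bullet}\Omega_{X}^{r}
\xrightarrow{1-F}W_{\bullet-1}\Omega_{X}^{r}]\\
&\xleftarrow{\ \sim\ }R\Gamma_{\cont}(\nu_{\bullet}(r)).
\end{split}
\label{chain}
\end{equation}
The first is given by the proposition, which applies because the cohomology
vanishes above $\dim X$ and is $p$-adically separated and complete by (b). The
second is induced by the projections; it is an isomorphism on each of the two
columns by (a) and (\ref{mil}), since ${\varprojlim}^{1}$ vanishes on systems
of modules of finite length. The third comes from (\ref{as}). Hence
\[
\Hom_{\mathsf{D}(R)}(\1,R\Gamma(W\Omega_{X}^{\bullet})(r)[i])\cong A^{i-r},
\quad\text{where }A^{j}=H_{\cont}^{j}(X,\nu_{\bullet}(r)).
\]

By (\ref{mil}), it remains to check that
${\varprojlim}^{1}H^{j-1}(X_{\et},\nu_{n}(r))=0$ for all $j$. From (\ref{kum})
we get an inverse system of exact sequences
\[
0\rightarrow A^{j-1}/p^{n}A^{j-1}\rightarrow H^{j-1}(X_{\et},\nu_{n}(r))
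\rightarrow A^{j}[p^{n}]\rightarrow0,
\]
where $[p^{n}]$ denotes the kernel of $p^{n}$. The transition maps are
surjective on the left, and are multiplication by $p$ on the right. Put
$H^{j}=H^{j}(X,W\Omega_{X}^{r})$, and use (b) to choose $e$ so that $p^{e}$
kills the torsion in $H^{j-1}$ and $H^{j}$. It suffices to show that
$p^{2e}(A^{j}[p^{n}])$ is finite for every $n$, because both outer systems
then satisfy the Mittag-Leffler condition.

According to (\ref{chain}), there is an exact sequence
\[
H^{j-1}\xrightarrow{1-F}H^{j-1}\xrightarrow{\ \partial\ }A^{j}\longrightarrow
H^{j}.
\]
The $W$-module $L=p^{e}H^{j-1}$ is free of finite rank and stable under $F$;
let $Q=L/(1-F)L$. If $x\in A^{j}[p^{n}]$, then $p^{e}x$ maps to zero in
$H^{j}$, and so $p^{e}x=\partial y$ with $p^{n}y\in(1-F)H^{j-1}$. The class of
$p^{e}y$ in $Q$ is therefore killed by $p^{n}$, and $\partial$ sends it to
$p^{2e}x$. Thus $p^{2e}(A^{j}[p^{n}])\subset\partial(Q[p^{n}])$.

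By the snake lemma, $Q[p]$ is a quotient of the group of $F$-fixed vectors in
$L/pL$. This group is finite: if $v_{1},\ldots,v_{s}$ is a maximal
$k$-linearly independent family in it, then each of its elements is
$\sum a_{t}v_{t}$ with $a_{t}^{p}=a_{t}$. Hence $Q[p]$ is finite, and so is
$Q[p^{n}]$.
\end{proof}

The two corollaries in Milne and Ramachandran 2005 can be read off from
(\ref{chain}). We state them in terms of the sheaf of graded $R$-modules
$W\Omega_{X}^{\bullet}/p^{n}$, which as a complex is quasi-isomorphic to
$W_{n}\Omega_{X}^{\bullet}$ (Illusie 1979, I 3.17.3).

\begin{corollary}
For every $n\geq1$, canonically,
\[
H^{i-r}(X_{\et},\nu_{n}(r))\cong\Hom_{\mathsf{D}(R)}
(\1,R\Gamma(W\Omega_{X}^{\bullet}/p^{n})(r)[i]).
\]
\end{corollary}

\begin{proof}
Apply $-\otimes_{\mathbb{Z}}^{L}\mathbb{Z}/p^{n}\mathbb{Z}$ to (\ref{chain}).
On the left, use that $W\Omega_{X}^{\bullet}$ has no $p$-torsion (Illusie
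1979, I 3.5), and on the right, use (\ref{kum}).
\end{proof}

\begin{corollary}
With $\mathbb{Z}(r)$ denoting Bloch's cycle complex for the \'{e}tale topology,
\[
H^{i}(X_{\et},\mathbb{Z}(r)\otimes^{L}\mathbb{Z}/p^{n}\mathbb{Z})\cong
\Hom_{\mathsf{D}(R)}(\1,R\Gamma(W\Omega_{X}^{\bullet}/p^{n})(r)[i]).
\]
\end{corollary}

\begin{proof}
Combine Corollary 1 with the isomorphism
$\mathbb{Z}(r)\otimes^{L}\mathbb{Z}/p^{n}\mathbb{Z}\cong\nu_{n}(r)[-r]$ of
Geisser and Levine (2000, Theorem 8.5).
\end{proof}

\subsection{References}

\small\setlength{\parindent}{0in}\setlength{\parskip}{3pt}

Bousfield, A. K.; Kan, D. M.: Homotopy limits, completions and localizations.
Lecture Notes in Math., 304, Springer, Berlin (1972).

Deligne, Pierre: A quoi servent les motifs? Motives (Seattle, 1991), Proc.
Sympos. Pure Math., 55, Part 1, 143--161 (1994).

Ekedahl, Torsten: On the multiplicative properties of the de Rham-Witt
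complex. II. Ark. Mat. 23, 53--102 (1985).

Ekedahl, Torsten: Diagonal complexes and $F$-gauge structures. Hermann, Paris
(1986).

Geisser, Thomas; Levine, Marc: The $K$-theory of fields in characteristic $p$.
Invent. Math. 139, 459--493 (2000).

Illusie, Luc: Complexe de de Rham-Witt et cohomologie cristalline. Ann. Sci.
\'{E}cole Norm. Sup. (4) 12, 501--661 (1979).

Illusie, Luc: Finiteness, duality, and K\"{u}nneth theorems in the cohomology
of the de Rham-Witt complex. Algebraic geometry (Tokyo/Kyoto, 1982), Lecture
Notes in Math., 1016, 20--72 (1983).

Illusie, Luc; Raynaud, Michel: Les suites spectrales associ\'{e}es au complexe
de de Rham-Witt. Publ. Math. IH\'{E}S 57, 73--212 (1983).

Jannsen, Uwe: Continuous \'{e}tale cohomology. Math. Ann. 280, 207--245 (1988).

Milne, James S.: Values of zeta functions of varieties over finite fields.
Amer. J. Math. 108, 297--360 (1986).

Milne, James S.; Ramachandran, Niranjan: The de Rham-Witt and
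$\mathbb{Z}_{p}$-cohomologies of an algebraic variety. Adv. Math. 198, 36--42
(2005); arXiv:math/0501380.

Milne, James S.; Ramachandran, Niranjan: The $p$-cohomology of algebraic
varieties and special values of zeta functions. J. Inst. Math. Jussieu 14,
801--835 (2015); arXiv:1310.4469.

Zhang, Yuanning: The stacky approach to de Rham-Witt cohomology.
arXiv:2610.28149 (2026).

\end{document}
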